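\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,bbm,mathrsfs}
\usepackage[all]{xy}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\title{Outer functors over an arbitrary ring and their extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Functors on free groups; outer functor; polynomial functor; higher Hochschild homology; Lie operad; functor cohomology}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sym}{\mathfrak{S}}
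\newcommand{\gr}{\mathbf{gr}}
\newcommand{\out}{\mathbf{out}}
\newcommand{\fin}{{\overline{\mathbf{Fin}}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\fo}{\mathcal{F}^{\mathrm{Out}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\As}{\mathfrak{a}^{\sharp}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ce}{\mathsf{CE}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ml}{^{\mathrm{ml}}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\rFun}{\overline{\mathrm{Fun}}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Surj}{\mathrm{Surj}}
\newcommand{\cre}{\mathrm{cr}}
\DeclareMathOperator*{\colim}{colim}
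\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Over $\rat$, Powell identified the analytic outer functors on free groups with a category $\f^\mu_\lie$ of modules over the PROP of the Lie operad. We extend this classification to all commutative rings and to derived categories. Over any ring, polynomial outer functors are modelled by complexes of functors on non-empty finite sets. The Lie model holds in degree at most $d$ exactly when $d!$ is invertible, and it is then the heart of a derived equivalence. The derived category of all outer functors is obtained from functors on graphs by a correction that involves only the circle.

As an application, we compute all Ext groups between tensor powers of the abelianization in the category of outer functors, over any ring. This solves a problem of Powell and Vespa and answers a question of Hainaut in the negative.
\end{abstract}

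\maketitle

\section{Introduction}

Let $\gr$ be the category of finitely-generated free groups and $\kk$ a commutative ring. A functor from $\gr$ or $\gr\op$ to $\kk$-modules is \emph{outer} if it sends inner automorphisms to identities. Powell and Vespa \cite{PV1} introduced the resulting categories $\fo(\gr;\kk)$ and $\fo(\gr\op;\kk)$ to study the higher Hochschild homology of wedges of circles, following Turchin and Willwacher \cite{TW}.

Write $\f_\lie$ for the category of left modules over the PROP $\Lc$ of the Lie operad. Let $\f^\mu_\lie\subset\f_\lie$ be the full subcategory on which the operations
\[
\mu(n)=\sum_{i=1}^n x_1\otimes\dots\otimes[x_i,x_{n+1}]\otimes\dots\otimes x_n\ \in\ \Lc(n+1,n)
\]
act by zero. For $\kk=\rat$, Powell \cite{P1} constructed an equivalence $\Phi$ from $\f_\lie$ to the analytic functors on $\gr\op$. The main theorem of \cite{P2} is that it restricts to an equivalence with the analytic outer functors:
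\begin{equation}\label{eqn:powell}
\Phi\ :\ \f^\mu_\lie\stackrel{\simeq}{\longrightarrow}\fo_\omega(\gr\op;\rat).
\end{equation}

This result needs characteristic zero, and it does not describe higher extensions in the ambient category of outer functors. Both points are understood when the outer condition is dropped. Djament, Pirashvili and Vespa \cite{DPV} showed that Ext groups between polynomial functors on $\gr$ can be computed among polynomial functors, and Arone \cite{Ar} classified polynomial functors on $\gr$ with values in a stable $\infty$-category. Less is known for outer functors. Kim and Vespa \cite{KV} treated the exponential ones over any ring. Over $\rat$, Hainaut \cite{H} studied Ext groups among polynomial outer functors, and Powell \cite{P3} constructed a DG category whose zeroth homology governs $\f^\mu_\lie$.

Our approach is to remember conjugations as homotopies. Let $\G$ be the $\infty$-category of unpointed finite connected graphs. Outer functors are the functors on its homotopy category $\out$. Write $D(\C;\kk)$ for the $\infty$-category of functors from $\C$ to complexes of $\kk$-modules. The subscripts $d$ and $\omega$ indicate that the homology is polynomial of degree at most $d$, respectively analytic. The first result, in which $\fin$ is the category of non-empty finite sets, removes the hypothesis on $\kk$.

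\begin{THM}\label{THM:fin}
[Theorem \ref{thm:fin}, Corollary \ref{cor:heart}]
For every commutative ring $\kk$, higher Hochschild cohomology is an equivalence
\[
\HH\ :\ D_d(\fin\op;\kk)\stackrel{\simeq}{\longrightarrow}D_d(\G\op;\kk).
\]
Hence $\fo_d(\gr\op;\kk)$ is equivalent to the full subcategory of $D_d(\fin\op;\kk)$ of complexes whose higher Hochschild cohomology on a wedge of $d$ circles is concentrated in degree zero.
\end{THM}

The inverse is given by evaluating on complete bipartite graphs. Thus every polynomial outer functor comes from higher Hochschild cohomology, for an essentially unique complex of coefficients of bounded polynomial degree.

To recover the Lie model, we make the Chevalley--Eilenberg complexes of free Lie algebras into a DG category $\ce$, in which the $\mu(n)$ are boundaries. The subscript $\le d$ refers to modules supported in arities at most $d$.

\begin{THM}\label{THM:lie}
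[Theorems \ref{thm:lie} and \ref{thm:analytic}, Proposition \ref{prop:sharp}]
\begin{enumerate}
\item If $d!$ is invertible in $\kk$, there is an equivalence $D_{\le d}(\ce)\simeq D_d(\G\op;\kk)$. On objects concentrated in degree zero it gives an equivalence $\Phi:\f^\mu_{\lie,\le d}\simeq\fo_d(\gr\op;\kk)$.
\item If $d!$ is not invertible, no equivalence between these two abelian categories matches arity with polynomial degree.
\item For $\kk=\rat$, there is an equivalence $D(\ce)\simeq D_\omega(\G\op;\rat)$. On objects concentrated in degree zero it is \eqref{eqn:powell}.
\end{enumerate}
\end{THM}

The category $D(\G\op;\kk)$ differs from the derived category $D(\out\op;\kk)$ of outer functors. We determine the difference, with no polynomial hypothesis. Let $\G_1\subset\G$ be the full subcategory on the point and the circle, and let $E$ be the multiplicative monoid $\zed\setminus\{0\}$. A bar indicates functors that vanish on the point.

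\begin{THM}\label{THM:glue}
[Theorem \ref{thm:glue}]
For every commutative ring $\kk$, there is a pullback square of stable $\infty$-categories
\[
\xymatrix{
\overline{D}(\out\op;\kk)\ar[r]\ar[d]&\overline{D}(\G\op;\kk)\ar[d]\\
D(\kk[E])\ar[r]&\overline{D}(\G_1\op;\kk).
}
\]
\end{THM}

Theorems \ref{THM:fin} and \ref{THM:glue} also hold for covariant functors. Together they describe all complexes of outer functors with homology of bounded polynomial degree. Over $\rat$, Corollary \ref{cor:derived} gives the corresponding derived form of \eqref{eqn:powell}.

Let $\A$ be the abelianization functor, tensored with $\kk$. Vespa \cite{V} computed the Ext groups between its tensor powers among all functors on $\gr$. In the introduction to \cite{PV2}, Powell and Vespa pose the problem of doing so among outer functors. They expect a close relation with
\[
Z(m,n):=\Hom_{\fin}(\Pb^{\otimes m},\Pb^{\otimes n}),\qquad\Pb(S):=\ker(\kk[S]\to\kk),
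\]
and they announce the case $\Ext^1(\A^{\otimes m},\A^{\otimes m+1})$ over a field. We solve the problem over any ring; over $\rat$ the answer is as follows.

\begin{THM}\label{THM:ext}
[Theorem \ref{thm:ext}, Corollary \ref{cor:field}]
For $m,n\ge1$,
\[
\Ext^i_{\fo(\gr;\rat)}(\A^{\otimes m},\A^{\otimes n})\cong
\begin{cases}
Z(m,n)&i=n-m,\\
H^{i-2(n-m)-1}(\rat^\times;\rat)&n>m\text{ and }i\ge2(n-m)+2,\\
0&\text{otherwise.}
\end{cases}
\]
\end{THM}

In particular, $\Ext^4(\A,\A^{\otimes2})\cong\Hom(\rat^\times,\rat)$ is infinite-dimensional. Hainaut \cite{H} raised the question whether the theorem of \cite{DPV} holds for outer functors. It does not: it fails already for $\Ext^2$ (Corollary \ref{cor:hainaut}). We do not compute the Ext groups taken inside $\f^\mu_\lie$ itself.

\subsection{Notation}
We use the following conventions.
\begin{itemize}
\item $\mathbf n=\{1,\dots,n\}$, $[n]=\{0,\dots,n\}$, and $\sym_n$ is the symmetric group.
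\item $\Gamma$ is the category of finite pointed sets and $\theta:\Gamma\to\fin$ forgets the basepoint.
\item $\A(G)=G_{\mathrm{ab}}\otimes\kk$ and $\As(G)=\Hom(G,\kk)$.
\item $\chi_a$ is the $\kk[E]$-module $\kk$ on which $e\in E$ acts by $e^a$.
\item Limits, colimits and Kan extensions are $\infty$-categorical \cite{HA}. Connected spaces are non-empty.
\item Complexes are graded homologically; \emph{discrete} means that the homology is concentrated in degree zero.
\item $D(\C;\kk)=\Fun(\C,D(\kk))$, and $\Ext^i_\C=H_{-i}\RHom_\C$ is formed there. For an ordinary category $\C$, this is the derived $\infty$-category of the abelian category $\f(\C;\kk)$ of functors to $\kk$-modules, with its usual Ext groups.
\end{itemize}

\tableofcontents

\part{Arbitrary coefficients}

In this part, $\D$ is a stable $\infty$-category with all small limits and colimits. The choices $\D=D(\kk)$ and $\D=D(\kk)\op$ give the results for covariant and contravariant functors respectively.

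\section{Graphs and polynomial functors}

This section places outer functors among the functors on graphs and recalls the notion of polynomial degree.

\subsection{Graphs}
Let $\G$ be the full subcategory of the $\infty$-category of spaces spanned by the finite connected graphs, that is, by the spaces $BG$ for $G\in\gr$. One has
\begin{equation}\label{eqn:map}
\Map(BH,BG)\simeq\Hom(H,G)_{hG},
\end{equation}
the homotopy orbits for conjugation. So the homotopy category $\out$ of $\G$ has morphism sets $\Hom(H,G)/G$, and $\f(\out;\kk)=\fo(\gr;\kk)$.

The $\infty$-category of pointed finite connected graphs is equivalent to $\gr$. We thus have functors
\[
\gr\stackrel{\pi}{\longrightarrow}\G\stackrel{q}{\longrightarrow}\out,
\]
where $\pi$ forgets the basepoint. Since $\kk$-modules form an ordinary category, the discrete objects of $D(\G;\kk)$ form the category $\fo(\gr;\kk)$. The same holds for contravariant functors.

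\subsection{Polynomial degree}

\begin{defn}
A functor $F$ from $\gr$ or $\Gamma$ to $\D$ has \emph{degree at most $d$} if, for all objects $X_0,\dots,X_d$, the cube
$I\mapsto F(\bigvee_{i\in I}X_i)$, $I\subset[d]$, is cocartesian. A functor on $\G$, $\out$ or $\fin$ has degree at most $d$ if its restriction to $\gr$ or $\Gamma$ does. The corresponding full subcategories are denoted $\Poly_d(\C,\D)$.
\end{defn}

These subcategories are closed under limits and colimits. The total cofibre of the cube is the cross-effect $\cre_{d+1}F(X_0,\dots,X_d)$, a natural summand of $F(X_0\vee\dots\vee X_d)$. Hence, for complexes of either variance, the condition says that every homology functor has degree at most $d$ in the usual sense.

\begin{lem}\label{lem:cube}
Let $F$ be a functor of degree at most $d$ on $\gr$ or $\Gamma$, and let $N\ge d$. For all objects $X,X_0,\dots,X_N$, the cube $I\mapsto F(X\vee\bigvee_{i\in I}X_i)$, $I\subset[N]$, is cocartesian.
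\end{lem}

\begin{proof}
By considering faces, we may assume that $N=d$. Let $c(A)$ be the total cofibre of $I\mapsto F(A\vee\bigvee_{i\in I}X_i)$, $I\subset\mathbf d$. By hypothesis, $c(*)\to c(A)$ is an equivalence for every $A$. Therefore so is $c(X)\to c(X\vee X_0)$.
\end{proof}

\section{The model on finite sets}

We prove Theorem \ref{THM:fin} together with its pointed version. The pointed version is Arone's theorem \cite{Ar}; the passage from connected spaces to all spaces also occurs in \cite[Theorem 3.36]{BM}. Our inverse functor is Goodwillie's construction $T_N$ \cite{G}. It applies here because the join of two non-empty finite sets is a connected graph.

\subsection{Extension to spaces}
Let $\C$ be one of $\fin$, $\G$, $\Gamma$, $\gr$. Let $\mathcal S_\C\supset\C$ be, respectively, the $\infty$-category of non-empty, connected, pointed, or pointed connected spaces.

\begin{nota}
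For $F:\C\to\D$, let $W\mapsto W\otimes_\C F$ be the colimit-preserving extension of $F$ to presheaves of spaces on $\C$. The left Kan extension of $F$ to $\mathcal S_\C$ is $\widehat F(Y):=\Map_{\mathcal S_\C}(-,Y)\otimes_\C F$.
\end{nota}

\begin{lem}\label{lem:real}
The functor $\widehat F$ preserves geometric realizations.
\end{lem}

\begin{proof}
It suffices to check this for $Y\mapsto\Map_{\mathcal S_\C}(X,Y)$, with $X\in\C$. For $\fin$ and $\Gamma$, this is a finite power of $Y$. If $X$ is a wedge of $r$ circles, it is $Y\times_{Y^{2r}}Y^r$ in the unpointed case and $(*\times_Y*)^r$ in the pointed case. Realization commutes with finite products, and with pullbacks of levelwise connected simplicial spaces \cite[Theorem B.4]{BF}.
\end{proof}

\begin{lem}\label{lem:join}
Let $F$ have degree at most $d$, let $N\ge d$ and let $X\in\C$. Then the natural map
\[
F(X)\longrightarrow\lim_{\emptyset\ne I\subset[N]}\widehat F(X*I)
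\]
is an equivalence, where $*$ denotes the join.
\end{lem}

\begin{proof}
Choose a basepoint in $X$ if none is given. The cube $I\mapsto X*I$ is formed by the iterated pushouts of $N+1$ copies of $X\to*$. This map is equivalent to the inclusion $X\to X\wedge\Delta^1$, which is the realization of a simplicial map given in degree $p$ by $X\to X\vee X^{\vee p}$. So the cube is the realization of a simplicial cube with $p$th term
\[
I\mapsto X\vee\bigvee_{i\in I}X^{\vee p}.
\]
By Lemmas \ref{lem:cube} and \ref{lem:real}, its image under $\widehat F$ is cocartesian. As $\D$ is stable, the image is also cartesian.
\end{proof}

\subsection{The equivalence}

\begin{defn}
For $M:\fin\to\D$, set $\HH(M):=\widehat M|_\G$. For $F:\G\to\D$ and $S\in\fin$, set
\[
T_NF(S):=\lim_{\emptyset\ne I\subset[N]}F(S*I),\qquad TF(S):=\Tot\,F(S*[\bullet]).
\]
The same formulae define $\HH'$, $T'_N$ and $T'$ between functors on $\Gamma$ and on $\gr$, where $S*I$ has the basepoint of $S$.
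\end{defn}

One has $T\simeq\lim_NT_N$ by \cite[Lemma 1.2.4.17]{HA}. If a graph $X$ is the realization of a simplicial finite set $X_\bullet$, Lemma \ref{lem:real} gives $\HH(M)(X)\simeq|M(X_\bullet)|$. This is Pirashvili's higher Hochschild homology \cite{Pi2}. The same formula shows that the natural map $\HH'\theta^*\to\pi^*\HH$ is an equivalence. For contravariant functors to $D(\kk)$, realizations and totalizations are exchanged.

\begin{thm}\label{thm:fin}
The functors
\[
\HH:\Poly_d(\fin,\D)\to\Poly_d(\G,\D),\qquad\HH':\Poly_d(\Gamma,\D)\to\Poly_d(\gr,\D)
\]
are equivalences. Their inverses are $T\simeq T_N$ and $T'\simeq T'_N$, for any $N\ge d$.
\end{thm}

\begin{proof}
We treat $\HH$; the pointed proof is identical.

A cube of wedges of pointed graphs is the realization of a simplicial cube of wedges of finite pointed sets. So $\HH$ preserves degree at most $d$, by Lemma \ref{lem:real}. Next, fix $I$ and a point $i_0\in I$. For $(S,s_0)\in\Gamma$, collapsing the tree $(s_0*I)\cup(S*i_0)$ gives a natural equivalence $S*I\simeq S^1\wedge S\wedge I$. The right hand side preserves wedges in $S$. Hence $F(-*I)$ has degree at most $d$ whenever $F$ does, and so has $T_NF$.

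Lemma \ref{lem:join} for $\fin$ states that $M\to T_N\HH(M)$ is an equivalence. Passing to the limit over $N$, so is $M\to T\HH(M)$.

Conversely, take $F\in\Poly_d(\G,\D)$ and define a functor on non-empty spaces by
\[
\Xi(Y):=\lim_{\emptyset\ne I\subset[N]}\widehat F(Y*I).
\]
This makes sense because each $Y*I$ is connected. The functors $-*I$ and $\widehat F$ preserve realizations, and finite limits in $\D$ commute with colimits. So $\Xi$ preserves realizations. Its restriction to $\fin$ is $T_NF$. The counit $\widehat{T_NF}\to\Xi$ is therefore an equivalence on realizations of simplicial non-empty finite sets, and in particular on $\G$. Finally, $F\to\Xi|_\G$ is an equivalence by Lemma \ref{lem:join} for $\G$. Thus $\HH(T_NF)\simeq F$, naturally in $F$.
\end{proof}

\begin{cor}\label{cor:heart}
The functor $T$ is an equivalence from $\fo_d(\gr\op;\kk)$ to the full subcategory of those $Y\in D_d(\fin\op;\kk)$ for which $\HH(Y)(\bigvee_dS^1)$ is discrete. The covariant analogue also holds.
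\end{cor}

\begin{proof}
The category $\fo_d(\gr\op;\kk)$ consists of the discrete objects of $D_d(\G\op;\kk)$. By the decomposition into cross-effects, a functor of degree at most $d$ that vanishes on the free group of rank $d$ is zero. Apply this to $H_i\HH(Y)$ for $i\ne0$.
\end{proof}

\begin{rem}
An analytic outer functor on $\gr\op$ amounts to a sequence $F_0\subset F_1\subset\cdots$, in which $F_d\in\fo_d(\gr\op;\kk)$ is the largest subobject of $F_{d+1}$ of degree at most $d$. So Corollary \ref{cor:heart} also determines $\fo_\omega(\gr\op;\kk)$.
\end{rem}

\subsection{A vanishing criterion}
As in \cite{P2}, the outer condition can be expressed by the vanishing of one natural map. The functor $S\mapsto S_+$ is left adjoint to $\theta$. Hence, on contravariant functors, $\theta^*$ has the left adjoint
\begin{equation}\label{eqn:plus}
\theta_!Y(S)=Y(S_+).
\end{equation}
For $S\in\Gamma$, the unit $\eta_Y:Y(S)\to Y(S_+)$ is induced by the pointed map $S_+\to S$ that extends the identity.

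\begin{cor}
Let $F\in\f_d(\gr\op;\kk)$ and $Y=T'F$. Then $F$ is outer if and only if the canonical map $\mathrm{fib}(\eta_Y)\to Y$ is null in $D(\Gamma\op;\kk)$.
\end{cor}

\begin{proof}
The map is null exactly when $\eta_Y$ has a retraction. If $F$ is outer, then $Y\simeq\theta^*TF$, and the counit provides a retraction. Conversely, a retraction makes $F\simeq\HH'(Y)$ a retract of $\pi^*\HH(\theta_!Y)$, whose homology functors are outer.
\end{proof}

\section{From graphs to outer functors}

This section proves Theorem \ref{THM:glue}. The underlying fact is that only maps with cyclic image contribute higher homotopy to the mapping spaces of $\G$.

\subsection{Maps with cyclic image}
We use three standard properties of a free group $G$. A non-cyclic subgroup has trivial centralizer. A non-trivial cyclic subgroup lies in a unique maximal cyclic subgroup. A maximal cyclic subgroup is its own normalizer.

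\begin{nota}
For $Y\in\G$, let $h_Y=\Map(-,Y)$, a presheaf on $\G$. Let $h^c_Y\subset h_Y$ consist of the maps whose image on fundamental groups is cyclic, possibly trivial. Let $\underline Y$ be the constant presheaf with value $Y$. For $Y=BG$, the index $C$ runs over representatives of the conjugacy classes of maximal infinite cyclic subgroups of $G$.
\end{nota}

\begin{lem}\label{lem:squares}
The following are pushout squares of presheaves of spaces on $\G$:
\[
\xymatrix{
\coprod_C\underline{BC}\ar[r]\ar[d]&\underline Y\ar[d]&
\coprod_C{*}\ar[r]\ar[d]&{*}\ar[d]&
h^c_Y\ar[r]\ar[d]&\pi_0h^c_Y\ar[d]\\
\coprod_Ch_{BC}\ar[r]&h^c_Y,&
\coprod_C\pi_0h_{BC}\ar[r]&\pi_0h^c_Y,&
h_Y\ar[r]&\pi_0h_Y.
}
\]
Moreover, $\pi_0h_{S^1}\simeq(h_{S^1})_{hS^1}$, for the action by rotation of the target.
\end{lem}

\begin{proof}
Evaluate on $BH$. By \eqref{eqn:map}, each vertical map is the inclusion of a union of components; in the first square these are the components of the constant maps. It therefore suffices to check that the complements correspond.

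By the second and third properties above, the $G$-set of non-trivial homomorphisms $H\to G$ with cyclic image is
\[
\coprod_CG\times_C\big(\Hom(H,C)\setminus\{1\}\big).
\]
Taking homotopy orbits gives the first square, and taking orbits gives the second. The group $G$ acts freely on the homomorphisms with non-cyclic image, which gives the third.

Lastly, evaluation at a point is an $S^1$-equivariant equivalence from each component of $\Map(BH,S^1)$ to $S^1$. So each component has contractible homotopy orbits.
\end{proof}

\subsection{The pullback square}
Let $\gr_1\subset\gr$ be the full subcategory on $\{1\}$ and $\zed$. It is also a full subcategory of $\out$, and the composite $\gr_1\xrightarrow{\pi}\G_1\xrightarrow{q}\gr_1$ is the identity. Write $j$ for both inclusions $\G_1\subset\G$ and $\gr_1\subset\out$, and $j_!$, $q_!$ for left Kan extensions.

A functor is \emph{reduced} if it vanishes on the point; reduced functors form $\rFun(-,\D)$. The categories $\out$ and $\gr_1$ have zero objects, so their functor categories are products of the constant functors and the reduced ones. Evaluation on $\zed$ identifies the reduced functors from $\gr_1$ or $\gr_1\op$ to $\kk$-modules with $\kk[E]$-modules.

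\begin{lem}\label{lem:kan}\
\begin{enumerate}
\item For $V\in\rFun(\gr_1,\D)$, the natural map $j_!q^*V\to q^*j_!V$ is an equivalence.
\item If $K:\G\to\D$ vanishes on $\G_1$, the unit $K\to q^*q_!K$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The terminal presheaf is represented by the point. So the tensor product of a constant presheaf with a reduced functor is zero.

(1) On $\G_1$ one has $h_Y=h^c_Y$. The first two squares of Lemma \ref{lem:squares} identify
\[
j_!q^*V(Y)=h_Y\otimes_{\G_1}q^*V\qquad\text{and}\qquad j_!V(Y)=\pi_0h_Y\otimes_{\gr_1}V
\]
with $\bigoplus_CV(C)$. In both cases the identification is induced by the maps $BC\to Y$, so it is compatible with the natural map.

(2) The presheaves $W$ with $W\otimes_\G K=0$ are closed under colimits, and they include $h_{S^1}$ and the constant presheaves. By Lemma \ref{lem:squares}, they include $\pi_0h_{S^1}$, $h^c_Y$ and $\pi_0h^c_Y$. The third square now shows that
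\[
K(Y)=h_Y\otimes_\G K\longrightarrow\pi_0h_Y\otimes_\G K=q_!K(Y)
\]
is an equivalence.
\end{proof}

\begin{thm}\label{thm:glue}
The functor
\[
\Psi=(q^*,j^*)\ :\ \rFun(\out,\D)\longrightarrow\rFun(\G,\D)\times_{\rFun(\G_1,\D)}\rFun(\gr_1,\D)
\]
is an equivalence.
\end{thm}

\begin{proof}
Full faithfulness means that, for reduced $F$ and $F'$, the following square of mapping spectra is cartesian:
\[
\xymatrix{
\mathrm{map}(F,F')\ar[r]\ar[d]&\mathrm{map}(q^*F,q^*F')\ar[d]\\
\mathrm{map}(j^*F,j^*F')\ar[r]&\mathrm{map}(j^*q^*F,j^*q^*F').
}
\]
The cofibre of $j_!j^*F\to F$ vanishes on $\gr_1$. So it suffices to treat the cases $F=j_!V$ and $j^*F=0$.

In the first case, both vertical maps are equivalences, by adjunction and Lemma \ref{lem:kan}(1). In the second case, the bottom row is zero. Lemma \ref{lem:kan}(2) and a triangle identity show that $q^*$ inverts the counit $q_!q^*F\to F$. As $q^*$ is conservative, this counit is an equivalence. Hence so is the top map.

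The essential image of $\Psi$ is now closed under extensions. Take an object $(A,V)$ of the target, with its equivalence $q^*V\simeq j^*A$. By Lemma \ref{lem:kan}(1), this equivalence induces a map $\Psi(j_!V)\to(A,V)$. Its cofibre is $(K,0)$, where $j^*K=0$. By Lemma \ref{lem:kan}(2), $(K,0)\simeq\Psi(q_!K)$. Thus $(A,V)$ lies in the image.
\end{proof}

\section{Extensions of outer functors}

We now turn Theorem \ref{thm:glue} into a long exact sequence and evaluate it on tensor powers of $\A$. Functors are covariant unless stated otherwise.

\subsection{Two exact sequences}
The functor $\pi$ is a left fibration with fibre $X$ over $X\in\G$. Hence $\pi_!\pi^*F(X)\simeq C_*(X;\kk)\otimes F(X)$ for $F\in D(\G;\kk)$, and the counit is induced by $C_*(X;\kk)\to\kk$. The fibre of the latter map is $\A[1]$. This gives a cofibre sequence
\begin{equation}\label{eqn:gysin_tri}
\pi_!\pi^*F\longrightarrow F\stackrel{u}{\longrightarrow}\A\otimes F[2].
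\end{equation}
For outer functors $F$ and $F'$, we obtain the Gysin sequence
\begin{equation}\label{eqn:gysin}
\cdots\to\Ext^{i-2}_\G(\A\otimes F,F')\stackrel{u}{\to}\Ext^i_\G(F,F')\stackrel{\pi^*}{\to}\Ext^i_\gr(F,F')\to\Ext^{i-1}_\G(\A\otimes F,F')\to\cdots.
\end{equation}
For contravariant functors, one uses $\pi_*\pi^*F'(X)\simeq C^*(X;\kk)\otimes F'(X)$ instead, and the first term becomes $\Ext^{i-2}_{\G\op}(F,\As\otimes F')$.

Restricting \eqref{eqn:gysin_tri} to $\G_1$ gives the same sequence for $\gr_1\to\G_1$. There $\pi^*$ has the section $q^*$. Thus \emph{$u$ is injective on $\Ext_{\G_1}$}. Since negative Ext groups vanish, iteration gives
\begin{equation}\label{eqn:split}
\Ext^i_{\G_1}(F,F')=\bigoplus_{s\ge0}u^sq^*\Ext^{i-2s}_{\gr_1}(\A^{\otimes s}\otimes F,F').
\end{equation}

\begin{prop}\label{prop:les}
For reduced outer functors $F$ and $F'$, there is a natural long exact sequence
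\[
\cdots\to\Ext^i_\out(F,F')\to\Ext^i_\G(F,F')\stackrel{r}{\to}\bigoplus_{s\ge1}\Ext^{i-2s}_{\kk[E]}(\chi_s\otimes F(\zed),F'(\zed))\to\Ext^{i+1}_\out(F,F')\to\cdots.
\]
Here $r$ is restriction to $\G_1$, followed by the projection given by \eqref{eqn:split}. For contravariant functors the same holds, with $\chi_s$ moved to the second argument.
\end{prop}

\begin{proof}
Theorem \ref{thm:glue} gives a Mayer--Vietoris sequence with terms $\Ext_\out\to\Ext_\G\oplus\Ext_{\gr_1}\to\Ext_{\G_1}$. Cancel $\Ext_{\gr_1}$ against the summand $s=0$ of \eqref{eqn:split}.
\end{proof}

\subsection{Tensor powers on graphs}
Let $P(S)=\kk[S]$, and recall $\Pb$ and $Z(m,n)$ from the introduction. The computation on $\fin$ in the next proof is essentially due to Powell and Vespa \cite{PV2}. They determine $\Hom$ and $\Ext^1$, and the cohomology of a related Koszul complex in all degrees. We give an argument that also records the action of $u$.

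\begin{lem}\label{lem:extG}
Let $m,n\ge1$.
\begin{enumerate}
\item $\Ext^*_\G(\A^{\otimes m},\A^{\otimes n})$ consists of $Z(m,n)$ in degree $n-m$ and, if $m<n$, one copy of $\kk$ in degree $2(n-m)$.
\item If $m<n$, then $u^m:Z(m,n)\to\Ext^{n+m}_\G(\kk,\A^{\otimes n})$ is zero, and $u^{n-m}$ maps $Z(n,n)$ onto the copy of $\kk$ in (1).
\item $Z(m,n)$ is zero for $m>n$ and is $\kk\sym_n$ for $m=n$. For $m<n$, it is free of rank $\sum_{a=1}^{m-1}(-1)^{m-1-a}|\Surj(\mathbf n,\mathbf a)|$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\HH$ is compatible with tensor products, and sends $P$ to $C_*(-;\kk)$ and $\Pb$ to $\A[1]$. By Theorem \ref{thm:fin},
\[
\Ext^i_\G(\A^{\otimes a},\A^{\otimes n})\cong\Ext^{i-(n-a)}_\fin(\Pb^{\otimes a},\Pb^{\otimes n})\qquad(a\ge0).
\]
Up to sign, $u$ corresponds to the connecting map of
\begin{equation}\label{eqn:ses}
0\to\Pb^{\otimes a+1}\to P\otimes\Pb^{\otimes a}\to\Pb^{\otimes a}\to0.
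\end{equation}

The functor $P^{\otimes a+1}=\kk[\Hom([a],-)]$ is projective. In particular, $P\otimes P\to P$ splits. By induction, $P\otimes\Pb^{\otimes a}$ is a summand of $P^{\otimes a+1}$. So the sequences \eqref{eqn:ses} splice to a projective resolution of $\kk$. Applying $\Hom(-,\Pb^{\otimes n})$ gives a complex $Q^\bullet$. Since $P\otimes\Pb^{\otimes a}$ is the left Kan extension of $\theta^*\Pb^{\otimes a}$ along $\theta$,
\[
Q^a\cong\Hom_\Gamma(\theta^*\Pb^{\otimes a},\theta^*\Pb^{\otimes n})\cong\kk[\Surj(\mathbf n,\mathbf a)],
\]
where the last isomorphism is Pirashvili's \cite[(1.10.2)]{Pi2}.

The cohomology of $Q^\bullet$ can also be computed from the simplicial resolution $P^{\otimes\bullet+1}$ of $\kk$. This gives the cosimplicial module $\Pb([\bullet])^{\otimes n}$. The normalization of $\Pb([\bullet])$ is $\kk$ in degree one. By Eilenberg--Zilber, $H^*(Q^\bullet)$ is $\kk$ in degree $n$.

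Now $\Ext^b_\fin(\Pb^{\otimes a},\Pb^{\otimes n})=H^{a+b}(Q^{\ge a})$, where $Q^{\ge a}$ is the brutal truncation. The connecting maps are induced by the inclusions $Q^{\ge a+1}\subset Q^{\ge a}$. In particular, $Z(m,n)$ is the module of $m$-cocycles of $Q^\bullet$, and (1) and (2) follow. For (3), the exact sequence $0\to Q^0\to\dots\to Q^n\to\kk\to0$ is obtained by base change from an exact sequence of free abelian groups of finite rank, which splits.
\end{proof}

\subsection{Tensor powers among outer functors}

\begin{nota}
Let $\overline\Ext{}^*_{\kk[E]}(\chi_a,\chi_b)$ be $\Ext^*_{\kk[E]}(\chi_a,\chi_b)$, with the degree zero part omitted when the integers $a$ and $b$ are equal.
\end{nota}

\begin{thm}\label{thm:ext}
Let $\kk$ be a commutative ring and $m,n\ge1$. Then
\[
\Ext^i_{\fo(\gr;\kk)}(\A^{\otimes m},\A^{\otimes n})\ \cong\ \bigoplus_{s\ge1}\overline\Ext{}^{\,i-2s-1}_{\kk[E]}(\chi_{m+s},\chi_n)\ \oplus\
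\begin{cases}Z(m,n)&i=n-m,\\0&\text{otherwise.}\end{cases}
\]
The image in $\Ext^*_\gr(\A^{\otimes m},\A^{\otimes n})$ is $Z(m,n)\subset\kk[\Surj(\mathbf n,\mathbf m)]$, in degree $n-m$.
\end{thm}

\begin{proof}
We determine the map $r$ of Proposition \ref{prop:les}, using Lemma \ref{lem:extG}. If $m\ge n$, its source is concentrated in degree zero and its target in degrees at least two. So $r=0$.

Suppose that $m<n$. Restriction to $\G_1$ commutes with $u$, and $u$ is injective on $\Ext_{\G_1}$. As $u^m$ kills $Z(m,n)$, this module restricts to zero.

The copy of $\kk$ in degree $2(n-m)$ is $u^{n-m}Z(n,n)$. Restriction maps $Z(n,n)$ onto $\Hom_{\kk[E]}(\chi_n,\chi_n)=\kk$, because it preserves the identity. Hence $r$ maps this copy of $\kk$ onto the summand $\Ext^0_{\kk[E]}(\chi_n,\chi_n)$ indexed by $s=n-m$. A linear surjection $\kk\to\kk$ is bijective.

In all cases, then, $\ker r=Z(m,n)$ and $\mathrm{coker}\,r=\bigoplus_{s\ge1}\overline\Ext{}^{\,*-2s}_{\kk[E]}(\chi_{m+s},\chi_n)$. The resulting short exact sequences split, since $Z(m,n)$ is free.

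Finally, the map to $\Ext_\gr$ factors through $\ker r$. By Theorem \ref{thm:fin}, $\pi^*$ corresponds there to $\theta^*$, which is injective on morphisms.
\end{proof}

The algebra $\kk[E]$ is a polynomial algebra over $\kk[\{\pm1\}]$, with one variable for each prime. So its Ext groups are computed by Koszul complexes. Over a field, this gives a closed formula.

\begin{cor}\label{cor:field}
Let $\kk$ be a field. The sum over $s$ in Theorem \ref{thm:ext} is $\bigoplus_sH^{i-2s-1}(\rat^\times;\kk)$, with reduced cohomology for $s=n-m$. Here $s\ge1$ is subject to $s=n-m$ in characteristic zero, and to $s\equiv n-m\pmod{p-1}$ in characteristic $p$.
\end{cor}

\begin{proof}
The condition on $s$ says that the characters $\chi_{m+s}$ and $\chi_n$ coincide. If they differ, some element of the commutative ring $\kk[E]$ acts by zero on one and invertibly on the other. The Ext groups then vanish. If they coincide, the Koszul differentials vanish, and the Ext groups are
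\[
H^*(\{\pm1\};\kk)\otimes\Hom\Big(\Lambda^*\bigoplus_{\text{primes}}\zed,\kk\Big)\cong H^*(\rat^\times;\kk).\qedhere
\]
\end{proof}

By duality, the same formulae compute $\Ext^*((\As)^{\otimes n},(\As)^{\otimes m})$ in $\fo(\gr\op;\kk)$. In the next statement, as in \cite{DPV} and \cite{PV2}, no finiteness condition is imposed on the values of functors.

\begin{cor}\label{cor:hainaut}
The comparison map $\Ext^i_{\fo_d(\gr;\rat)}\to\Ext^i_{\fo(\gr;\rat)}$ is an isomorphism for $i\le1$. It is not always surjective for $i=4$ and $d\ge2$, nor for $i=2$ and $d\ge4$.
\end{cor}

\begin{proof}
The first assertion holds because $\fo_d$ is a Serre subcategory. Hainaut \cite{H} proves that, among polynomial outer functors, $\Ext^i(\A^{\otimes m},\A^{\otimes n})=0$ for $i>n-m$, and that $\Ext^*(\A^{\otimes2},\A^{\otimes n})=0$ for $n\ge4$. Among all outer functors, Corollary \ref{cor:field} gives $\Ext^4(\A,\A^{\otimes2})\cong H^1(\rat^\times;\rat)$ and $\Ext^2(\A^{\otimes2},\A^{\otimes4})\cong Z(2,4)\cong\rat$.
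\end{proof}

\part{The Lie model}

From now on, functors on $\gr$, $\G$, $\fin$ and $\Gamma$ are contravariant. We prove Theorem \ref{THM:lie}, without using \eqref{eqn:powell}.

\section{The DG category $\ce$}

This section defines $\ce$ and relates its modules to functors on finite sets. The underlying complex of $\Lc$-bimodules is the universal Chevalley--Eilenberg complex of \cite{P3}, where a quasi-isomorphic two-term quotient of it is made into a DG category.

\subsection{Construction}
Let $L_m$ be the free Lie algebra over $\kk$ on $x_1,\dots,x_m$. Write $(-)\ml$ for the part of multidegree $(1,\dots,1)$. Thus $\Lc(m,n)=(L_m^{\otimes n})\ml$, with composition given by substitution.

For a Lie algebra $\mathfrak h$ and a right module $W$, let $C_*(\mathfrak h;W)=W\otimes\Lambda^*\mathfrak h$ be the Chevalley--Eilenberg complex. It is a complex of $\mathfrak h$-modules. For a Lie algebra map $\mathfrak g\to\mathfrak h$, exterior multiplication is a chain map
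\begin{equation}\label{eqn:wedge}
C_*(\mathfrak g;C_*(\mathfrak h;W))\longrightarrow C_*(\mathfrak h;W).
\end{equation}
Indeed, the source is $C_*(\mathfrak h\rtimes\mathfrak g;W)$, and the map is induced by addition $\mathfrak h\rtimes\mathfrak g\to\mathfrak h$, which is a Lie algebra map.

\begin{defn}
The DG category $\ce$ has object set $\nat$ and $\ce(m,n):=C_*(L_m;L_m^{\otimes n})\ml$. For $\xi\in\ce(n,p)$, and $\ell\otimes\omega\in\ce(m,n)$ with $\ell=\ell_1\otimes\dots\otimes\ell_n$, the composite is
\[
\xi\circ(\ell\otimes\omega):=\xi(\ell)\wedge\omega,
\]
where $\xi(\ell)$ is obtained by substituting $\ell_i$ for $x_i$.
\end{defn}

Composition is associative and unital, because substitution is and respects exterior products. To check the Leibniz rule, note that substitution is a chain map
\[
\ce(n,p)\otimes L_m^{\otimes n}\to C_*(L_m;L_m^{\otimes p}).
\]
It is $L_m$-equivariant for the trivial action on $\ce(n,p)$, since $\xi$ is multilinear and $L_m$ acts by derivations. Composition is obtained by applying $C_*(L_m;-)$ and then \eqref{eqn:wedge}.

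The degree zero part of $\ce$ is $\Lc$. The differential from degree one is $\mu(n)\circ-:\Lc(m,n+1)\to\Lc(m,n)$. Hence the discrete objects of the derived category $D(\ce)$ of left DG modules form $\f^\mu_\lie$.

Since $\ce(m,n)=0$ for $n>m$, the arities at most $d$ of a module $M$ form a submodule $M_{\le d}$. Let $D_{\le d}(\ce)$ consist of the modules that are acyclic in arities greater than $d$. It is generated under colimits and shifts by the modules $\ce(m,-)$ with $m\le d$. The same remarks apply to $\Lc$.

\subsection{Two twisting modules}
For $S\in\fin$, set $K_S(m):=C_*(L_m^S;\kk)\ml$. Let $\Delta:L_m\to L_m^S$ be the diagonal. By the argument above,
\[
\xi\cdot(\ell\otimes\omega):=\xi(\ell)\wedge\Delta\omega
\]
makes $K_S$ a right DG $\ce$-module, contravariantly in $S$. For $S\in\Gamma$, let $K'_S\subset K_S$ be the right $\Lc$-submodule given by $K'_S(m):=C_*(\Map_*(S,L_m);\kk)\ml$. We obtain colimit-preserving functors
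\[
\kappa:=K\otimes^{\mathbb L}_\ce-\ :\ D(\ce)\to D(\fin\op;\kk),\qquad\kappa':=K'\otimes^{\mathbb L}_\Lc-\ :\ D(\Lc)\to D(\Gamma\op;\kk).
\]

\begin{lem}\label{lem:bc}\
\begin{enumerate}
\item For $M\in D(\ce)$, the natural map $\kappa'(M|_\Lc)\to\theta^*\kappa M$ is an equivalence.
\item The inclusion $K'(m)\to\theta^*K(m)$ is adjoint to an equivalence $\theta_!K'(m)\simeq K(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As a graded left $\Lc$-module,
\[
\ce(m,-)\cong\bigoplus_{A\subset\mathbf m}\Lc(|A|,-)\otimes(\Lambda^*L_{m-|A|})\ml.
\]
So it is a bounded complex of free modules, and $K'_S\otimes^{\mathbb L}_\Lc\ce(m,-)$ is $(\Lambda^*\Map_*(S,L_m)\otimes\Lambda^*L_m)\ml$. Its multiplication map to $K_S(m)$ is an isomorphism, because $L_m^S=\Map_*(S,L_m)\oplus\Delta L_m$. Now apply $-\otimes^{\mathbb L}_\ce M$.

(2) This follows from \eqref{eqn:plus} and $\Map_*(S_+,L_m)=L_m^S$.
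\end{proof}

\section{Functors of bounded degree}

Here we prove the first two parts of Theorem \ref{THM:lie}. Until Section \ref{subsect:sharp}, we assume that $d!$ is invertible in $\kk$.

\subsection{Koszul duality}
The next statement is a form of the Koszul duality between the Lie and commutative operads; compare \cite{P1,Ar}.

\begin{prop}\label{prop:koszul}
The functor $\kappa'$ restricts to an equivalence $D_{\le d}(\Lc)\simeq D_d(\Gamma\op;\kk)$.
\end{prop}

\begin{proof}
Set $t(S)=\Map_*(S,\kk)$. The part of $K'_S$ of exterior degree $n$ is $(t(S)[1])^{\otimes n}\otimes_{\sym_n}\Lc(-,n)$. It is projective for $n\le d$. For $n>d$ it vanishes in arities at most $d$. So the tensor product defining $\kappa'M$ need not be derived when $M=M_{\le d}$. If $M$ is concentrated in a single arity $n\le d$, then
\begin{equation}\label{eqn:layer}
\kappa'M=(t[1])^{\otimes n}\otimes_{\sym_n}M(n).
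\end{equation}
Filtering by arity shows that $\kappa'$ sends $D_{\le d}(\Lc)$ to $D_d(\Gamma\op;\kk)$.

For a functor $Y$ on $\Gamma\op$, let $\cre_nY\subset Y(\mathbf n_+)$ be the image of the idempotent $\prod_i(1-\epsilon_i)$, where $\epsilon_i$ sends $i$ to the basepoint and fixes the other points. By Pirashvili's theorem \cite{Pi1}, $Y\mapsto(\cre_nY)_n$ is an equivalence from $\f(\Gamma\op;\kk)$ to the contravariant functors on finite sets and surjections. Degree at most $d$ means that $\cre_nY=0$ for $n>d$. The same idempotent cuts $t^{\otimes n}\otimes W$ out of $S\mapsto\Map(S^n,W)$. So, by Yoneda's lemma,
\begin{equation}\label{eqn:yoneda}
\RHom(Y,t^{\otimes n}\otimes W)\simeq\RHom_\kk(\cre_nY,W)\qquad(W\in D(\kk)).
\end{equation}

The homology of $L_m$ is $\kk$ in degree zero, the span of the generators in degree one, and zero otherwise. By K\"unneth, the homology of $\kappa'\Lc(m,-)=K'(m)$ is concentrated in its top degree $m$. There it is the subfunctor $J_m\subset t^{\otimes m}$ of functions supported on $m$-tuples of distinct points. Thus $\cre_nJ_m=0$ for $n\ne m$, and $\cre_mJ_m=\kk^{\sym_m}$.

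For full faithfulness, it suffices to prove that
\[
M(m)=\RHom(\Lc(m,-),M)\longrightarrow\RHom(J_m[m],\kappa'M)
\]
is an equivalence for $m\le d$. Filtering by arity and passing to retracts, we may assume that $M$ is $\kk\sym_n\otimes W$ in a single arity $n\le d$. If $n\ne m$, both sides vanish, by \eqref{eqn:layer} and \eqref{eqn:yoneda}. If $n=m$, the map is induced by $J_m\subset t^{\otimes m}$. Up to signs, it is the canonical isomorphism $\kk\sym_m\otimes W\cong\Hom_\kk(\kk^{\sym_m},W)$.

Finally, by Pirashvili's theorem, an object of $D_d(\Gamma\op;\kk)$ has a finite filtration in which each subquotient has a single non-zero cross-effect $\cre_m$, with $m\le d$. Such a subquotient is a complex of $\kk\sym_m$-modules, and $J_m$ corresponds to the free module of rank one. So the $J_m$ generate under colimits and shifts, and $\kappa'$ is essentially surjective.
\end{proof}

\begin{prop}\label{prop:kappa}
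The functor $\kappa$ restricts to an equivalence $D_{\le d}(\ce)\simeq D_d(\fin\op;\kk)$.
\end{prop}

\begin{proof}
It takes values in $D_d$ by Lemma \ref{lem:bc}(1). For $m\le d$ and $M\in D_{\le d}(\ce)$, consider
\[
M(m)=\RHom(\ce(m,-),M)\stackrel{\kappa}{\longrightarrow}\RHom(K(m),\kappa M)\longrightarrow\RHom(K'(m),\theta^*\kappa M).
\]
The second map is an equivalence by Lemma \ref{lem:bc}(2). By Lemma \ref{lem:bc}(1), the composite is the map induced by $\kappa'$, which is an equivalence by Proposition \ref{prop:koszul}. So $\kappa$ is fully faithful.

Let $Y\in D_d(\fin\op;\kk)$ be right orthogonal to all $K(m)$ with $m\le d$. Then $\theta^*Y$ is right orthogonal to the generators $K'(m)$, so $Y=0$. The right adjoint of the restriction of $\kappa$ is therefore conservative, and the result follows.
\end{proof}

\subsection{Comparison with $\Phi$}
We recall Powell's functor. A cocommutative Hopf algebra $A$ is a group object in cocommutative coalgebras. So it defines a contravariant functor $G\mapsto\underline\Hom(G,A)$ on $\gr$, with value $A^{\otimes r}$ in rank $r$. Let $R(G)$ be the right $\Lc$-module $m\mapsto\underline\Hom(G,UL_m)\ml$, denoted $\Phi(U\lie)(G)$ in \cite{P2}. Then
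\[
(\Phi M)(G):=R(G)\otimes_\Lc M.
\]
The Poincar\'e--Birkhoff--Witt filtration of $R(G)$ is natural in $G$, with subquotients $\As(G)^{\otimes n}\otimes_{\sym_n}\Lc(-,n)$. Hence $R(G)$ is projective after restriction to arities at most $d$. It follows that $\Phi$ is exact on modules $M=M_{\le d}$, and that
\begin{equation}\label{eqn:pbw}
\Phi M\text{ has an increasing filtration with subquotients }(\As)^{\otimes n}\otimes_{\sym_n}M(n).
\end{equation}

\begin{lem}\label{lem:phi}
On $D_{\le d}(\Lc)$ there is a natural equivalence $\HH'\kappa'\simeq\Phi$, compatibly as $d$ varies.
\end{lem}

\begin{proof}
By Theorem \ref{thm:fin}, it suffices to construct an equivalence $\kappa'\simeq T'\Phi$.

Let $(S,s_0)\in\Gamma$ and let $N$ be a group. After collapsing the tree $s_0*I$, a homomorphism $\pi_1(S*I)\to N$ is a labelling of the remaining edges by elements of $N$, up to translation at the vertices in $S\setminus\{s_0\}$. That is, naturally in $S$, $I$ and $N$,
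\[
\Hom(\pi_1(S*I),N)\cong\Map_*(S,N)\backslash\Map_*(S,N)^I.
\]
For $I=[\bullet]$, this is the nerve of $\Map_*(S,N)$. The identification with the nerve is natural in $N$, hence given by words. It therefore holds for group objects in any category with finite products.

Take $N=UL_m$. Then $R(\pi_1(S*[\bullet]))(m)$ is the multilinear part of the bar construction on $U\Map_*(S,L_m)$. For a $\kk$-free Lie algebra $\mathfrak h$, antisymmetrization is a natural quasi-isomorphism from $C_*(\mathfrak h;\kk)$ to the bar construction on $U\mathfrak h$ \cite[XIII.7]{CE}. We obtain a quasi-isomorphism of complexes of right $\Lc$-modules
\[
K'_S\to R(\pi_1(S*[\bullet])),
\]
natural in $S$. Restricted to arities at most $d$, both sides are bounded below complexes of projectives. Applying $-\otimes_\Lc M$ gives $\kappa'M\simeq T'\Phi M$. The construction does not depend on $d$.
\end{proof}

\begin{thm}\label{thm:lie}
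If $d!$ is invertible in $\kk$, then $\Theta:=\HH\circ\kappa$ is an equivalence $D_{\le d}(\ce)\simeq D_d(\G\op;\kk)$, and $\pi^*\Theta M\simeq\Phi(M|_\Lc)$. Consequently, $\Phi$ is an equivalence $\f_{\lie,\le d}\simeq\f_d(\gr\op;\kk)$ that identifies $\f^\mu_{\lie,\le d}$ with $\fo_d(\gr\op;\kk)$.
\end{thm}

\begin{proof}
The functor $\Theta$ is an equivalence by Theorem \ref{thm:fin} and Proposition \ref{prop:kappa}. Lemmas \ref{lem:bc} and \ref{lem:phi} give $\pi^*\Theta M\simeq\HH'\theta^*\kappa M\simeq\Phi(M|_\Lc)$.

Likewise, $\Phi\simeq\HH'\kappa'$ is an equivalence $D_{\le d}(\Lc)\simeq D_d(\gr\op;\kk)$. It commutes with homology and kills no non-zero module. Hence $\Phi$ and $\Theta$ both preserve and reflect discreteness. Restricting them to discrete objects gives the last assertion.
\end{proof}

\subsection{Sharpness}\label{subsect:sharp}

\begin{prop}\label{prop:sharp}
If $d!$ is not invertible in $\kk$, there is no equivalence $\f^\mu_{\lie,\le d}\simeq\fo_d(\gr\op;\kk)$ that identifies $\f^\mu_{\lie,\le1}$ with $\fo_1(\gr\op;\kk)$.
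\end{prop}

\begin{proof}
For $m\ge2$, every element of $\Lc(m,1)$ factors through the bracket $\mu(1)$, and $\Lc(m,0)=0$. So $M_{\le1}$ is a direct summand of any $M\in\f^\mu_\lie$. It therefore suffices to find an object of $\fo_d(\gr\op;\kk)$ with a non-zero subobject of degree one, but no non-zero quotient of degree at most one.

Choose a residue field $\kk'$ of $\kk$ of characteristic $0<p\le d$. Set
\[
F(G)=S^p(\Hom(G,\mathbb F_p))\otimes_{\mathbb F_p}\kk'.
\]
This is an outer functor of degree $p$, and the $p$th powers span a non-zero subfunctor of degree one. The functor $F$ is generated by the product of the $p$ coordinate homomorphisms on the free group of rank $p$. This element lies in the $p$th cross-effect, so it vanishes in every quotient of degree at most one.
\end{proof}

\section{Analytic functors}

In this section $\kk=\rat$, and we remove the bound on the degree. Statement \eqref{eqn:pbw} now holds for all $M\in\f_\lie$, with an exhaustive filtration. Extend $\Theta$ to $D(\ce)$ by
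\[
\Theta M:=\colim_d\Theta(M_{\le d}).
\]
This functor preserves colimits, and $H_i(\Theta M)\cong\Phi(H_iM)$.

\subsection{A vanishing result}
The following proof uses the sum--diagonal adjunction, in the manner of Pirashvili's vanishing lemma.

\begin{lem}\label{lem:vanish}
Let $F\in\fo_m(\gr\op;\rat)$, and let $M\in\f^\mu_\lie$ satisfy $M_{\le m}=0$. Then $\Ext^*_{\G\op}(F,\Phi M)=0$.
\end{lem}

\begin{proof}
Let $\psi$ be the endomorphism of $\zed^{\star r}$ that squares each generator, and set $\rho=\prod_{n=0}^m(\psi-2^n)$. Let $\mathcal H$ be the class of functors on $\gr\op$ on whose values $\rho$ acts invertibly, for all $r$. It is closed under kernels and cokernels. By \eqref{eqn:pbw}, it contains $(\As)^{\otimes s}\otimes\Phi M$ for all $s\ge0$. By Theorem \ref{thm:lie} and \eqref{eqn:pbw}, $\rho$ acts by zero on functors of degree at most $m$.

For $F'\in\mathcal H$, set $F''(G):=\cre_{m+1}F'(G,\dots,G)$. This is a natural summand of $F'(G^{\star(m+1)})$, so $F''\in\mathcal H$. The fold map induces $F'\to F''$, whose kernel is the largest subfunctor of degree at most $m$ (see, for instance, \cite{KV}). This kernel lies in $\mathcal H$, so it is zero.

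The adjunction between the free product and the diagonal gives
\[
\Ext^*_{\gr\op}(F,F'')\cong\Ext^*_{(\gr\op)^{m+1}}(\cre_{m+1}F,\cre_{m+1}F')=0.
\]
Since $F''/F'\in\mathcal H$, dimension shifting shows that $\Ext^*_{\gr\op}(F,-)$ vanishes on $\mathcal H$. The contravariant form of \eqref{eqn:gysin} then gives
\[
\Ext^i_{\G\op}(F,\Phi M)\cong\Ext^{i-2s}_{\G\op}(F,(\As)^{\otimes s}\otimes\Phi M)
\]
for every $s\ge0$. The right hand side is zero when $2s>i$.
\end{proof}

\subsection{The derived equivalence}

\begin{thm}\label{thm:analytic}
The functor $\Theta:D(\ce)\to D_\omega(\G\op;\rat)$ is an equivalence. On discrete objects it is the equivalence \eqref{eqn:powell}.
\end{thm}

\begin{proof}
Set $F=\Theta\,\ce(m,-)$. For full faithfulness, it suffices to show that $M(m)\to\RHom(F,\Theta M)$ is an equivalence for all $m$ and $M$. This holds for $M_{\le m}$ by Theorem \ref{thm:lie}. So we may assume that $M_{\le m}=0$, and must show that $\RHom(F,\Theta M)=0$.

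The object $F$ is bounded, with homology in $\fo_m(\gr\op;\rat)$. By Lemma \ref{lem:vanish}, $\RHom(F,H_i\Theta M)=0$ for all $i$. Hence $\RHom(F,\tau_{\le n}\Theta M)$ is independent of $n\in\zed$, where $\tau$ denotes homological truncation. As $F$ is connective, this complex has no homology above degree $n$. It is therefore zero. Now take the limit over $n$.

The essential image of $\Theta$ is closed under colimits, shifts and extensions. It contains the polynomial outer functors, hence the analytic ones. So it contains every bounded object of $D_\omega(\G\op;\rat)$. For any $X\in D_\omega(\G\op;\rat)$, it then contains $\tau_{\le n}X=\colim_a\tau_{\ge-a}\tau_{\le n}X$.

Write the Postnikov tower of $X$ as $(\Theta M_n)_n$. Since $\Theta$ is fully faithful and commutes with truncation, $\tau_{\le n}M_{n+1}\simeq M_n$. The module $M=\lim_nM_n$ then satisfies $\tau_{\le n}M\simeq M_n$. So $\Theta M\to\lim_n\Theta M_n=X$ is an isomorphism on homology.

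The last assertion follows from $H_i\Theta\cong\Phi H_i$.
\end{proof}

Let $\overline D(\ce)\subset D(\ce)$ consist of the modules that are acyclic in arity zero. Combining the two parts of the paper gives the following.

\begin{cor}\label{cor:derived}
In the derived category of $\fo(\gr\op;\rat)$, the reduced complexes with analytic homology form an $\infty$-category equivalent to
\[
\overline D(\ce)\times_{\overline D(\G_1\op;\rat)}D(\rat[E]).
\]
For $M,N\in\f^\mu_\lie$ that vanish in arity zero, there is a natural long exact sequence
\[
\cdots\to\Ext^i_{\fo(\gr\op;\rat)}(\Phi M,\Phi N)\to\Ext^i_\ce(M,N)\to\prod_{a>b\ge1}H^{i-2(a-b)}\big(\rat^\times;\Hom(M(a)_{\sym_a},N(b)_{\sym_b})\big)\to\cdots,
\]
in which $\rat^\times$ acts trivially on the coefficients.
\end{cor}

\begin{proof}
The equivalence follows from Theorems \ref{thm:glue} and \ref{thm:analytic}.

By \eqref{eqn:pbw}, the $\rat[E]$-module $\Phi M(\zed)$ is filtered with subquotients $\chi_a\otimes M(a)_{\sym_a}$. The eigenspaces of $2\in E$ split this filtration. The same holds for $N$. Insert these decompositions in Proposition \ref{prop:les}. As in the proof of Corollary \ref{cor:field}, only the pairs $(\chi_a,\chi_{b+s})$ with $a=b+s$ contribute, and they give the stated cohomology groups.
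\end{proof}

\end{document}
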